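\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OM}{\Omega}
\newcommand{\bdy}{\partial\Omega}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\er}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}
\title[Peak-interpolation manifolds and finite type]{On Peak Points and Peak-interpolation Manifolds\\ for Pseudoconvex Domains of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth peak-interpolation manifold in the boundary of a pseudoconvex domain $\OM$ must be complex-tangential and must consist of peak points for $A(\OM)$. We prove that these two conditions are sufficient for domains of finite type in $\C^2$ and $\C^3$, and that they are not sufficient in general. We construct a bounded pseudoconvex domain with real-analytic boundary, all of whose boundary points are peak points, and a real-analytic complex-tangential circle in its boundary that contains no peak set of positive length.
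\end{abstract}

\maketitle

\section{Statement of Main Results}

Given a bounded domain $\OM\subset\C^n$, write $A(\OM)$ for the algebra of continuous functions on $\clo$ that are holomorphic in $\OM$. A compact set $K\subset\bdy$ is a {\bf peak set} if some $F\in A(\OM)$ equals $1$ on $K$ and satisfies $|F|<1$ elsewhere on $\clo$. A one-point peak set is a {\bf peak point}. The set $K$ is a {\bf peak-interpolation set} if each non-zero $f\in\mathcal C(K)$ extends to some $F\in A(\OM)$ with $|F|<\max|f|$ off $K$. A submanifold $M\subset\bdy$ will be called a {\bf peak-interpolation manifold} if all its compact subsets have this property. It is {\bf complex-tangential} if its tangent spaces lie in the complex tangent spaces of $\bdy$.

\medskip

Nagel and Rudin \cite{NR} showed that smooth peak-interpolation manifolds are complex-tangential. The converse was proved for strictly pseudoconvex domains by Henkin and Tumanov \cite{HT}, Nagel \cite{Na} and Rudin \cite{Ru}. Bharali \cite{Bh1} proved it for real-analytic submanifolds of real-analytic convex boundaries, and drew attention to the case of pseudoconvex domains of finite type (compare \cite[Problem 5.4.2]{List}). For such domains in $\C^2$ he obtained the converse for curves of constant type, and for real-analytic curves in real-analytic boundaries \cite{Bh2}.

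\medskip

As is pointed out in \cite{Bh1}, the finite-type question contains the peak point problem, for which we refer to the survey \cite{No2}. We separate the two. Suppose that the points of a complex-tangential manifold are already known to be peak points. Must it then be a peak-interpolation manifold? Our first result shows that there is a second, independent obstruction.

\begin{theorem}\label{T:main}
For some $n$ there are a bounded pseudoconvex domain $\OM\subset\C^n$ with real-analytic boundary and a closed real-analytic curve $M\subset\bdy$ such that:
\begin{enumerate}
\item[(i)] $M$ is complex-tangential, and is an orbit of a circle group of linear automorphisms of $\OM$;
\item[(ii)] every point of $\bdy$ is a peak point for $A(\OM)$;
\item[(iii)] arc length on $M$ is the restriction to $M$ of a measure annihilating $A(\OM)$.
\end{enumerate}
Consequently no compact subset of $M$ of positive length is a peak set, let alone a peak-interpolation set.
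\end{theorem}

The domain is of finite type by \cite{DF}, and by (i) the type is constant along $M$. Our second result shows that nothing of this kind happens in low dimensions. It needs neither real-analyticity nor constancy of the type. Throughout, smooth means $\mathcal C^\infty$.

\begin{theorem}\label{T:low}
Let $\OM$ be a smoothly bounded pseudoconvex domain in $\C^2$ or $\C^3$, and let $M\subset\bdy$ be a smooth submanifold at each point of which $\bdy$ is of finite type. Then $M$ is a peak-interpolation manifold if and only if it is complex-tangential and all its points are peak points. In $\C^2$, complex tangency alone is necessary and sufficient.
\end{theorem}

Our example has $n=16\cdot3^9+2$. We have not tried to reduce this number, and we do not know the least dimension in which such an example exists. By Theorem \ref{T:low} it is at least $4$.

\section{Notation and introductory remarks}

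The Levi form of $f$ at $a$, applied to $X$, is written $\Lv f(a;X)$, or simply $\Lv f$. The letters $c,C$ denote positive constants that may change from line to line. We shall often use the following consequence of compactness.
\begin{enumerate}
\item[$(*)$] If $\Lv f_2\ge0$ on a compact set, and $\Lv f_1>0$ on every non-zero null vector of $\Lv f_2$ there, then $\Lv(f_1+Af_2)>0$ on that set for all large $A$.
\end{enumerate}

We write $\mu\perp A(\OM)$ if $\mu$ is a complex measure on $\clo$ that annihilates $A(\OM)$. If $F$ peaks on $K$, then $\int F^k\,d\mu\to\mu(K)$, so $\mu(K)=0$ for every such $\mu$ and every peak set $K$. We need three classical results.

\begin{theorem}[Bishop \cite{Bi}]\label{T:Bishop}
A compact set $K\subset\bdy$ with $|\mu|(K)=0$ for all $\mu\perp A(\OM)$ is a peak-interpolation set.
\end{theorem}

\begin{theorem}[H\"ormander]\label{T:Hor}
Let $\varphi\le\psi$ on $\C^m$, where $\varphi$ is continuous and plurisubharmonic and $\psi$ is a $\mathcal C^1$ function whose gradient has polynomial growth. Then there is an entire function $g$ with $g(0)=1$ and $|g(z)|\le C(1+|z|)^Ce^{\psi(z)}$.
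\end{theorem}

Indeed, \cite[Theorem 4.4.4]{Ho} gives $g$ with $g(0)=1$ and $\int|g|^2e^{-2\varphi}(1+|z|^2)^{-3m}<\infty$. One then applies the mean value inequality on balls of radius $(1+|z|)^{-k}$, with $k$ large.

\begin{theorem}[Kohn \cite{Ko}]\label{T:Kohn}
Let $\OM$ be smoothly bounded and pseudoconvex. There are $m$ and $C$ such that each $\dbar$-closed $(0,1)$-form $\beta$, smooth on $\clo$, equals $\dbar h$ for some $h\in\mathcal C(\clo)$ with $\sup|h|\le C\|\beta\|_{\mathcal C^m(\clo)}$.
\end{theorem}

The proofs of our theorems have four ingredients.
\begin{enumerate}
\item[(1)] We construct a homogeneous plurisubharmonic function $\psi(v)$ that is harmonic along finitely many lines. The harmonic functions on these lines are mutually incompatible. Because of this, the polynomial factor in Theorem \ref{T:Hor} cannot be dropped for $\psi$.
\item[(2)] The function $\psi$ is not a polynomial. We construct a plurisubharmonic polynomial in many more variables that imitates it. The boundary then nearly contains closed chains of complex lines with irrational holonomy, which force bounded holomorphic functions almost to ignore the additional variables.
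\item[(3)] We couple this with a variable $z$ that parametrizes $M$, in such a way that negative powers of $z$ absorb the polynomial factor. This produces peak functions at the points of $M$. A function peaking on all of $M$, however, could be averaged so as not to involve $z$. It would then lose a factor $(\log1/\delta)^{-3/2}$ at each scale $\delta$, and these losses are summable over dyadic scales.
\item[(4)] For Theorem \ref{T:low} we replace the real-analytic stratification of \cite{Bh1} by one adapted to a given measure. At almost every point of a minimal stratum, the boundary has a translation-invariant model of finite type.
\end{enumerate}

Several ideas here have precedents. Irrational holonomy as an obstruction to holomorphic functions goes back to Grauert \cite{Gr}. Edigarian \cite{Ed} applied Liouville's theorem on affine curves close to a finite-type boundary to show that the Carath\'eodory and Kobayashi metrics need not be comparable. Du \cite{Du}, following Sibony \cite{Si}, used a missing Taylor coefficient along a singular curve to disprove sup-norm estimates for $\dbar$ on domains of finite type. The passage from bumping to decaying holomorphic functions in Section 7 follows the pattern of \cite{FS,DH,Yu}.

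Items (1) and (2) are prepared in Section 3. The estimates are proved in Section 4, and Theorem \ref{T:main} in Section 5. Sections 6 and 7 concern Theorem \ref{T:low} and can be read independently.

\section{Results on Plurisubharmonic Polynomials}

\begin{lemma}\label{L:levi}
Let $G=\sum|q_i|^2$, where the $q_i$ are homogeneous holomorphic polynomials of the same degree $k$, and let $j\ge1$ be an integer. Then
\[
\Lv(G|a|^{2j})(a;X)\ge c\,G(a)^2|X|^2\qquad\text{for }|a|=1 .
\]
\end{lemma}

\begin{proof}
Write $X=ta+X'$ with $X'\perp a$. Since $G|a|^{2j}=\sum|q_i(a)\,a^{\otimes j}|^2$, the Levi form equals
\[
\Lv=jG|X'|^2+\sum\nolimits_i|(k+j)tq_i+dq_i(X')|^2 .
\]
Hence $G|X'|^2\le\Lv$ and $G|t|^2\le C(\Lv+|X'|^2)$. Multiply the second inequality by $G$, which is bounded.
\end{proof}

We write points of $\C^{10}$ as $v=(v_0,\dots,v_9)$, and set
\[
\Gamma=\{\omega\in\C^{10}:\omega_0=1,\ \omega_1^3=\dots=\omega_9^3=1\},\qquad\chi(\omega)=\omega_1\cdots\omega_9 .
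\]
Let $(e_\omega)$ be the standard basis of $\C^\Gamma$, and let $\Lambda:\C^\Gamma\to\C^{10}$ be the linear surjection with $\Lambda e_\omega=\omega$.

\begin{lemma}\label{L:psi}
There are a plurisubharmonic function $\psi$ on $\C^{10}$, smooth off $0$ and positively homogeneous of degree $8$, and a real homogeneous polynomial $R_0$ of degree $8$ on $\C^\Gamma$, such that
\[
R_0\ge\psi\circ\Lambda,\qquad R_0(te_\omega)=\er\big(\chi(\omega)t^8\big)\quad(t\in\C,\ \omega\in\Gamma).
\]
\end{lemma}

\begin{proof}
The function $Q(v)=\sum_{i=1}^9|v_i^3-v_0^3|^2$ vanishes exactly on the lines $\C\omega$. The function $h(v)=v_1\cdots v_9/v_0$ satisfies $h(t\omega)=\chi(\omega)t^8$. Choose a smooth function $\kappa$ on $\C^{10}\setminus\{0\}$, homogeneous of degree $0$, supported in $\{v_0\ne0\}$ and equal to $1$ near these lines. By Lemma \ref{L:levi},
\[
\psi=AQ|v|^2+\kappa\er h
\]
is plurisubharmonic for large $A$. Put
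\[
H(\sigma)=\sum\nolimits_\omega\big[\chi(\omega)\sigma_\omega^8+\sigma_\omega^7\,dh_\omega(\Lambda\sigma-\sigma_\omega\omega)\big],
\]
where $dh_\omega$ is the differential of $h$ at $\omega$. This polynomial has the same value and differential as $h\circ\Lambda$ at each point $te_\omega\ne0$. Thus the $\mathcal C^2$ function $\psi\circ\Lambda-\er H$ vanishes, with its gradient, on the coordinate axes. On the unit sphere, the squared distance to the axes is comparable to $\sum_{\omega\ne\omega'}|\sigma_\omega\sigma_{\omega'}|^2$. So we may take
\[
R_0=\er H+C|\sigma|^4\sum\nolimits_{\omega\ne\omega'}|\sigma_\omega\sigma_{\omega'}|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:T}
Let $T(y,r)=y^4+2y^2r^2-8yr^3+100r^4$. Then $T(\log|z|,|v|^2)$ is plurisubharmonic on $\C^*\times\C^{10}$. Moreover
\[
T(y,r)\ge\tfrac12(y-r)^4+95r^4,\qquad T(r,r)=95r^4 .
\]
\end{lemma}

\begin{proof}
Put $r=e^t$. Then $T_t=r^2(4y^2-24yr+400r^2)\ge0$, and
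\[
T_{yy}=12y^2+4r^2,\quad T_{yt}=r^2(8y-24r),\quad T_{tt}=r^2(8y^2-72yr+1600r^2)\ge1438r^4 .
\]
So $T$ is convex in $(y,t)$ and increasing in $t$, which gives the first claim. The others follow from $T-95r^4=(y-r)^2\big((y+r)^2+4r^2\big)$.
\end{proof}

Set $R=R_0-95|\Lambda\sigma|^8$. This polynomial is far from plurisubharmonic. We correct that by adding variables. Let $V=\C^\Gamma\times\C^\Gamma$, with points $\zt=(\sigma,s)$.

\begin{lemma}\label{L:P2}
There is a plurisubharmonic homogeneous polynomial $P_2(\zt,\zt')$ of degree $8$ on $V\times V$ such that:
\begin{enumerate}
\item[(a)] $P_2(\zt,\zt')\ge R(\sigma)$, with equality if $s=\overline\sigma$ and $\zt'=0$;
\item[(b)] $P_2(\zt,e^{i\vartheta}\zt')=P_2(\zt,\zt')$ for all real $\vartheta$;
\item[(c)] $P_2(\zt,\zt)$ is a constant multiple of $|\zt|^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a monomial pure if it is holomorphic or antiholomorphic. The pure terms of $R$ can be written as $2\er\sum\sigma_j\sigma_kf_{jk}(\sigma)$, with $f_{jk}$ holomorphic of degree $6$. The polynomial
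\[
\widetilde R(\zt)=R(\sigma)-2\er\sum(\sigma_j-\overline s_j)(\sigma_k-\overline s_k)f_{jk}(\sigma)
\]
has no pure terms, and $|\widetilde R-R|\le Cu|\zt|^6$, where $u=\frac12|\sigma-\overline s|^2$.

In suitable unitary coordinates on $V$ we have $u=|\eta|^2$ with $\eta=\im\zt$. Since $u\le|\zt|^2$,
\begin{align*}
\Lv(u^3|\zt|^2)&\ge\tfrac32u^2|\zt|^2|X|^2+6u|\zt|^2|\eta\cdot X|^2-6u^2|\zt||\eta\cdot X||X|+u^3|X|^2\\
&\ge u^2|\zt|^2|X|^2 .
\end{align*}
Where $u=0$, we have $\Lv(u|\zt|^6)=\frac12|\zt|^6|X|^2$. By $(*)$, the polynomial $u|\zt|^6+A_1u^3|\zt|^2$ is strictly plurisubharmonic off $0$ for large $A_1$. For large $A_2$,
\[
P_1=\widetilde R+A_2\big(u|\zt|^6+A_1u^3|\zt|^2\big)
\]
is therefore strictly plurisubharmonic off $0$. It also satisfies $P_1\ge R(\sigma)$, with equality for $s=\overline\sigma$.

As $P_1$ has no pure terms, $P_1=\sum\zt_j\overline{\zt_k}\,p_{jk}(\zt,\overline\zt)$ with $p_{jk}$ homogeneous of degree $6$. Define
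\[
P_2=P_1(\zt)-\er\sum\zt'_j\overline{\zt'_k}\,p_{jk}(\zt,\overline\zt)+A_3|\zt'|^2(|\zt|^2+|\zt'|^2)^3 .
\]
Properties (b) and (c) are evident, and (a) holds for large $A_3$. By Lemma \ref{L:levi}, the Levi form of the last term has null vectors on the unit sphere only where $\zt'=0$. These vectors are tangent to $\{\zt'=0\}$, and on them the first two terms have the Levi form of $P_1$. Now apply $(*)$.
\end{proof}

We next attach chains of complex lines that implement the symmetries (b) and (c). Let $\theta=e^{2\pi i\sqrt2}$. Define $\pi:V\to\C^{10}$ by $\pi(\sigma,s)=\Lambda\sigma$, and extend it to $V\times V$ by $\pi(\zt,\zt')=\pi(\zt)$. For $\zt\in V$, let $\zt^\perp$ be its orthogonal projection onto $(\ker\pi)^\perp$, and put
\[
\zt_\tau=\zt^\perp+\tau(\zt-\zt^\perp),\qquad\tau\in\C .
\]
Let $\W_0=\W_1=\W_2=V\times V$ and $\W_3=\W_4=V$. Define linear maps $\iota_j:\W_j\to V\times V$ by
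\[
\iota_0=\iota_1=\mathrm{id},\quad\iota_2(\zt,\zt')=(\zt,\theta\zt'),\quad\iota_3\zt=(\zt,\zt),\quad\iota_4\zt=(\zt_\theta,\zt_\theta).
\]
The map $\zt\mapsto\zt_\theta$ is unitary, so Lemma \ref{L:P2} gives
\begin{equation}\label{E:sym}
P_2\circ\iota_1=P_2\circ\iota_2,\quad P_2\circ\iota_3=P_2\circ\iota_4,\quad\pi\iota_1=\pi\iota_2,\quad\pi\iota_3=\pi\iota_4 .
\end{equation}

Let $\W=\W_0\times\dots\times\W_4$, which has dimension $16\cdot3^9$. We call the components $b_0,\dots,b_4$ of $b\in\W$ its blocks. Put $\ell_0(b)=\sum\iota_jb_j$. Obtain $\ell_1$ from $\ell_0$ by replacing $\iota_2$ with $\iota_1$, and $\ell_2$ by replacing $\iota_1$ with $\iota_2$. Likewise obtain $\ell_3$ by replacing $\iota_4$ with $\iota_3$, and $\ell_4$ by replacing $\iota_3$ with $\iota_4$. Then $\pi\ell_i=\pi\ell_0$ for all $i$. Finally set
\begin{align*}
\widehat P(b)=P_2(\ell_0b)&+\big[P_2(\iota_1b_1+\iota_1b_2)-P_2(\iota_1b_1+\iota_2b_2)\big]\\
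&+\big[P_2(\iota_3b_3+\iota_3b_4)-P_2(\iota_3b_3+\iota_4b_4)\big].
\end{align*}
By \eqref{E:sym}, the first bracket vanishes when $b_1=0$ or $b_2=0$, and the second when $b_3=0$ or $b_4=0$. Inspecting the pairs of blocks, and using \eqref{E:sym} again for the pairs $\{1,2\}$ and $\{3,4\}$, we find that
\begin{equation}\label{E:flat}
\widehat P(b)=P_2(\ell_ib)\quad\text{whenever at most one block of $b$ other than $b_i$ is non-zero.}
\end{equation}

For $a\in\W$, let $a^6$ be the point obtained by raising every coordinate to the sixth power, and put $v(a)=\pi\ell_0(a^6)$.

\begin{proposition}\label{P:P}
Let $G(a)=\sum_{i<j<k}|a_i|^2|a_j|^2|a_k|^2$, the sum being over triples of blocks. For large $A$, the homogeneous polynomial
\[
P(a)=\widehat P(a^6)+A\,G(a)|a|^{42}
\]
of degree $48$ is plurisubharmonic, and $P(a)\ge\psi(v(a))-95|v(a)|^8$.
\end{proposition}

\begin{proof}
Let $|a|=1$, and choose $i$ with $|a_i|^2\ge1/5$. By \eqref{E:flat}, each monomial of $\widehat P-P_2\circ\ell_i$ involves two blocks $j\ne k$, both different from $i$. After the substitution $b=a^6$, this monomial and its derivatives of order at most two are bounded at $a$ by
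\[
C|a_j|^4|a_k|^4\le C'G(a)^2 .
\]
The function $P_2(\ell_i(a^6))$ is plurisubharmonic. By Lemma \ref{L:levi}, for large $A$ we get both $\Lv P\ge0$ at $a$ and $P(a)\ge P_2(\ell_i(a^6))$. The lower bound follows from Lemmas \ref{L:P2}(a) and \ref{L:psi}, because $\pi\ell_i=\pi\ell_0$.
\end{proof}

\section{Quantitative Results}

For $(w,z,a)\in\C\times\C^*\times\W$ write $y=\log|z|$ and $r=|v(a)|^2$. Define
\begin{equation}\label{E:domain}
\begin{gathered}
\Psi=T(y,r)+P(a)+(y^2+|a|^2)^{48},\qquad\rho=\er w+|w|^2+\Psi,\\
\OM=\{\rho<0\},\qquad M=\{(0,z,0):|z|=1\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:domain}
The set $\OM$ is a bounded pseudoconvex domain with real-analytic boundary. It is strictly pseudoconvex off the torus
\[
\mathbb T=\{|w+\tfrac12|=\tfrac12,\ |z|=1,\ a=0\}.
\]
The curve $M$ lies in $\mathbb T$ and is complex-tangential.
\end{lemma}

\begin{proof}
We have $\OM=\{|w+\frac12|^2+\Psi<\frac14\}$, and $\Psi\to\infty$ as $|y|+|a|\to\infty$. So $\clo$ is compact and avoids $\{z=0\}$.

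Along the flow $(y,a)\mapsto(e^{12t}y,e^ta)$ we have $d\Psi/dt\ge48\Psi$. Hence $\frac14$ is a regular value of $\Psi$, and $d\rho\ne0$ on $\{\rho=0\}$. The backward flow also preserves $\{\Psi<\frac14\}$ and carries each of its points towards the circle $\{y=0,\ a=0\}$. So $\OM$ is connected.

By Lemma \ref{L:T} and Proposition \ref{P:P}, $\rho$ is plurisubharmonic. The last term of $\Psi$ makes it strictly so unless $y=0$ and $a=0$. Along $M$ we have $\partial\rho=\frac12dw$.
\end{proof}

\begin{lemma}\label{L:peak}
There is a bounded sequence in $A(\OM)$ converging pointwise on $\clo$ to the characteristic function of the point $(0,1,0)$.
\end{lemma}

\begin{proof}
By Theorem \ref{T:Hor} there is an entire function $g$ on $\C^{10}$ with $g(0)=1$ and $|g(v)|\le C(1+|v|^2)^Ce^{\psi(v)}$. For integers $l\ge1$ put
\[
F_l(w,z,a)=e^{l^4w}\,g\big(\sqrt l\,v(a)\big)\cdot\frac1l\sum_{j=l}^{2l-1}z^{-j}.
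\]
Let $N=|w|^2+(y^2+|a|^2)^{48}$. On $\clo$, Lemma \ref{L:T} and Proposition \ref{P:P} give
\[
\er w\le-N-\tfrac12(y-r)^4-\psi(v(a)).
\]
Put $Y=l(y-r)$. For $l\le j<2l$ we have $|z^{-j}|=e^{-jy}\le e^{-lr+2|Y|}$. Since $\psi(\sqrt l\,v)=l^4\psi(v)$,
\[
|F_l|\le C(1+lr)^Ce^{-lr}\,e^{2|Y|-Y^4/2}\,e^{-l^4N}\le C'e^{-l^4N}\quad\text{on }\clo .
\]
So $(F_l)$ is bounded, and tends to $0$ off $M=\{N=0\}$. On $M$ we have $F_l=l^{-1}\sum z^{-j}$. This equals $1$ at $z=1$ and tends to $0$ elsewhere.
\end{proof}

We turn to the obstruction. Fix $F\in A(\OM)$ with $|F|\le1$. No constant below depends on $F$.

The domain is invariant under rotations of $z$, and under multiplication of each coordinate of $a$ by a sixth root of unity. Average $F$ over all these symmetries. Since $\rho$ is convex in $y$, the $z$-slices of $\OM$ are annuli, so the average does not depend on $z$. It therefore has the form $f(w,a^6)$, where $f$ is holomorphic and $|f|\le1$ on the open set
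\[
\mathcal D=\{(w,a^6):(w,z,a)\in\OM\text{ for some }z\}.
\]
Suppose that $|b|\le1$ and that $b=a^6$ has at most two non-zero blocks. Then $G(a)=0$. Choosing $y=r$ in \eqref{E:domain}, we see that $(w,b)\in\mathcal D$ provided
\begin{equation}\label{E:member}
\er w+|w|^2+95|\pi\ell_0b|^8+\widehat P(b)+C|b|^{16}<0 .
\end{equation}
Write $f_0(w,\zt,\zt')$ for the value of $f$ when $b_0=(\zt,\zt')$ and all other blocks vanish.

Let $\eps>0$ be small and $\Delta=\eps^8$. Fix $K\ge1$, independent of $\eps$, such that
\[
95|\pi\ell_0b|^8+\widehat P(b)\le(K-1)\Delta\quad\text{for }|b|\le10\eps .
\]
Put $S=\{w:\er w\le-K\Delta,\ |w|\le10K\Delta\}$. By \eqref{E:member}, $f_0$ is holomorphic near $S\times\{|(\zt,\zt')|\le10\eps\}$.

\begin{lemma}\label{L:hidden}
If $w\in S$ and $|\zt|\le2\eps$, then $|f_0(w,\zt,0)-f_0(w,\zt^\perp,\zt^\perp)|\le C\eps^{1/4}$.
\end{lemma}

\begin{proof}
Suppose that $b$ and $b'$ have norm at most $10\eps$, vanish outside the same two blocks $i,j$, and satisfy $\ell_ib=\ell_ib'$. By \eqref{E:flat}, $\widehat P$ and $\pi\ell_0$ are constant on the line $b+\tau(b'-b)$. For $|\tau|\le\eps^{-1/4}$, the last term of \eqref{E:member} is $O(\eps^{12})$ on this line, so \eqref{E:member} holds there. The Schwarz lemma gives
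\[
|f(w,b)-f(w,b')|\le2\eps^{1/4}.
\]

Let $\xi\in\W_1$ with $|\xi|\le5\eps$. Apply this estimate along the chain
\[
(\iota_1\xi,0,0,0,0),\quad(0,\xi,0,0,0),\quad(0,0,\xi,0,0),\quad(\iota_2\xi,0,0,0,0),
\]
with $i=0,1,0$ in turn. Do the same with blocks $3$ and $4$, for $\xi\in\W_3$. We obtain
\begin{equation}\label{E:hol}
|f_0(w,\iota_1\xi)-f_0(w,\iota_2\xi)|\le6\eps^{1/4},\qquad|f_0(w,\iota_3\xi)-f_0(w,\iota_4\xi)|\le6\eps^{1/4}.
\end{equation}

Now let $\phi(\tau)=\sum\phi_k\tau^k$ be either of the functions $f_0(w,\zt,\tau\zt)$ and $f_0(w,\zt_\tau,\zt_\tau)$. By \eqref{E:hol}, $|\phi(\theta\tau)-\phi(\tau)|\le6\eps^{1/4}$ for $|\tau|\le2$. Hence $2^k|\theta^k-1||\phi_k|\le6\eps^{1/4}$. Since $|\theta^k-1|\ge c/k$ for $k\ge1$, it follows that $|\phi(1)-\phi(0)|\le C\eps^{1/4}$. Both functions take the value $f_0(w,\zt,\zt)$ at $\tau=1$. Their values at $\tau=0$ are the two numbers in the statement.
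\end{proof}

For small $\delta\ge0$, let $\m_\delta$ be normalized arc length on the circle $\{(-\delta,z,0):|z|=1\}$. This circle is $M$ for $\delta=0$, and lies in $\OM$ for $\delta>0$.

\begin{theorem}\label{T:big}
For all small $\delta>0$ and all $F\in A(\OM)$,
\[
\Big|\int F\,d\m_0-\int F\,d\m_\delta\Big|\le C\Big(\log\frac1\delta\Big)^{-1/2}\sup\nolimits_{\clo}|F| .
\]
\end{theorem}

\begin{proof}
Let $|F|\le1$, and put $\phi(w)=f(w,0)$. This function is holomorphic on the disc $\{\er w+|w|^2<0\}$, and $\phi(-\delta)=\int F\,d\m_\delta$. Set $L=\log(1/\delta)$, and choose $\eps$ so that
\[
\Delta=\eps^8=\delta L^{3/4}.
\]
Let $U$ be the half-disc $\{|w+\delta/2|<8K\Delta,\ \er w<-\delta/2\}$, and let $I$ be the middle third of its semicircular boundary.

For $|t|=\eps$ put $\zt^\omega(t)=(te_\omega,\overline te_\omega)\in V$. Let $b$ have $b_0=(\zt^\omega(t),0)$ and no other non-zero block. Lemmas \ref{L:P2}(a) and \ref{L:psi} give
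\[
95|\pi\ell_0b|^8+\widehat P(b)=R_0(te_\omega)=\er\big(\chi(\omega)t^8\big).
\]
So \eqref{E:member} holds at $(w-\chi(\omega)t^8,b)$ for every $w\in\overline U$, because $\Delta^2=o(\delta)$. Hence
\[
\Theta(w)=\frac1{|\Gamma|}\sum_{\omega\in\Gamma}\frac{\chi(\omega)^{-2}}{2\pi i}\int_{|t|=\eps}f_0\big(w-\chi(\omega)t^8,\ \zt^\omega(t),\ 0\big)\,\frac{dt}{t^{17}}
\]
is holomorphic near $\overline U$, and $|\Theta|\le\Delta^{-2}$ there.

\medskip
\noindent{\bf Claim.} $|\Theta-\frac12\phi''|\le C\eps^{1/4}\Delta^{-2}$ on $I$.
\smallskip

Let $j:\C^{10}\to V$ be the linear map with $j(\pi\zt)=\zt^\perp$, and put $f_*(w,v)=f_0(w,jv,jv)$. If $w\in I$ and $|t|\le\eps$, then $w-\chi(\omega)t^8\in S$ and $|j(t\omega)|\le\eps$. Also $\pi\zt^\omega(t)=t\omega$. By Lemma \ref{L:hidden}, we may replace $f_0(\cdots)$ in the definition of $\Theta$ by $f_*(w-\chi(\omega)t^8,t\omega)$, at the cost of an error $C\eps^{1/4}\Delta^{-2}$.

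The new function is holomorphic for $|t|\le\eps$. Expand $f_*=\sum_kp_k(w,v)$ in homogeneous polynomials in $v$, so that $p_0=\phi$. The coefficient of $t^{16}$ is then
\[
p_{16}(w,\omega)-\chi(\omega)\,\partial_wp_8(w,\omega)+\tfrac12\chi(\omega)^2\phi''(w).
\]
The average of $\chi^{-2}\omega^\alpha$ over $\Gamma$ vanishes unless $\alpha_i\equiv2\pmod3$ for $i=1,\dots,9$, which requires $|\alpha|\ge18$. Similarly, the average of $\chi^{-1}\omega^\alpha$ vanishes unless $|\alpha|\ge9$. So the first two terms contribute nothing to $\Theta$, and the Claim follows.

\medskip

On $\overline U$, Cauchy's estimate gives $|\Theta-\frac12\phi''|\le C\delta^{-2}$. The harmonic measure of $I$ in $U$ at the point $-\delta$ is at least $c\delta/\Delta=cL^{-3/4}$. Also $\log(1/\eps)\ge L/9$. By the two-constants theorem,
\[
|\phi''(-\delta)|\le2\Delta^{-2}+C\delta^{-2}\exp(-cL^{1/4})\le C\delta^{-2}L^{-3/2}.
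\]
This holds for all small $\delta$. Integrating from a fixed $\delta_0$ gives $|\phi'(-\delta)|\le C\delta^{-1}L^{-3/2}$. The right-hand side is integrable at $\delta=0$, and a second integration proves the theorem.
\end{proof}

\section{The proof of Theorem \ref{T:main}}

Take $\OM$ and $M$ as in \eqref{E:domain}. Part (i) follows from Lemma \ref{L:domain}, the group being that of the rotations of $z$.

By Lemma \ref{L:peak} and bounded convergence, no annihilating measure has an atom at $(0,1,0)$. By Theorem \ref{T:Bishop} this point is a peak point. The rotations of $z$ about $0$ and of $w$ about $-\frac12$ preserve $\OM$ and act transitively on $\mathbb T$. So every point of $\mathbb T$ is a peak point. All other boundary points are strictly pseudoconvex. Such points of a smoothly bounded pseudoconvex domain are peak points, by a theorem of Hakim--Sibony and Pflug; see \cite[Theorem 2.3]{No2}. This proves (ii).

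By Theorem \ref{T:big}, we can fix $\delta>0$ so that $\m_0-\m_\delta$ has norm at most $\frac12$ as a functional on $A(\OM)$. By the Hahn--Banach theorem, this functional is represented by a measure $\nu$ on $\clo$ with $\|\nu\|\le\frac12$. After averaging, $\nu$ is invariant under rotations of $z$. Its restriction to $M$ is then $\gamma\m_0$ for a constant $\gamma$ with $|\gamma|\le\frac12$. The measure $\m_0-\m_\delta-\nu$ annihilates $A(\OM)$, and restricts on $M$ to $(1-\gamma)\m_0\neq0$. A multiple of it satisfies (iii). The last assertion follows because annihilating measures vanish on peak sets. \qed

\section{A Stratification Theorem for Measures}

In this section and the next, $n\in\{2,3\}$, and $\OM$ and $M$ are as in Theorem \ref{T:low}, with $M$ complex-tangential. We fix a smooth defining function $\rho$. The other symbols of Sections 3--5 are released.

\begin{lemma}\label{L:rigid}
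Let $\phi(y,t)$ be a real polynomial on $\R\times\C$ that is plurisubharmonic as a function of $(x+iy,t)$. If $\phi(0,t)$ is harmonic, then $\phi(y,t)-\phi(0,t)$ is independent of $t$.
\end{lemma}

\begin{proof}
We may assume that $\phi(0,t)=0$. Let $\xi\in\R$. By Kiselman's minimum principle \cite{Ki}, $\inf_y(\phi(y,t)+\xi y)$ is subharmonic in $t$ or identically $-\infty$. It is at most $0$, hence constant. The convex function $\phi(\cdot,t)$ is determined by these infima.
\end{proof}

Let $\Sigma\subset M$ be a totally real submanifold of dimension $d$, where $1\le d\le n-1$. We use coordinates $(z,u,w)\in\C^d\times\C^{n-1-d}\times\C$, with $z=x+iy$. The variable $u$ is absent if $d=n-1$. A smooth chart $\Phi=(z,u,w)$ near a point of $\Sigma$ is {\bf adapted} if:
\begin{itemize}
\item $\Sigma$ is given by $y=0$, $u=0$, $w=0$;
\item $\dbar\Phi$ vanishes to infinite order on $\Sigma$;
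\item $\rho=\er w+O(|y|^2+|u|^2+|w|^2)$.
\end{itemize}
Such charts exist. Parametrize $\Sigma$ by $\gamma(x)$. Complete the vectors $\partial\gamma/\partial x_j$ to a basis of the complex tangent space of $\bdy$, by a field $e(x)$ if necessary. Choose $e'(x)$ with $\partial\rho(e')=\frac12$. Extend $\gamma,e,e'$ almost analytically, and let $\Phi^{-1}=\gamma(z)+ue(z)+we'(z)$.

We assign weights $\alpha_1,\dots,\alpha_{n-1}\in(0,\frac12]$ to the variables $(y,u)$. For $\xi\in\C^{n-1}$ we write $\|\xi\|=\sum|\xi_j|^{1/\alpha_j}$. Suppose that the weights are rational, with common denominator $q$, and put $q_j=q\alpha_j$. A plurisubharmonic polynomial that is weighted homogeneous of weight $1$ is {\bf non-degenerate} if it is harmonic along no curve $t\mapsto(A_jt^{q_j})_j$ with $A\ne0$.

\begin{theorem}\label{T:strat}
Let $\nu$ be a finite positive measure without atoms such that $\nu(M)>0$. There are a totally real submanifold $\Sigma\subset M$, an adapted chart, rational weights, $\kappa>0$, and a Borel set $E\subset\Sigma$ with $\nu(E)>0$, having the following property. Near each point $x_0\in E$, with $s=\|(y,u)\|$,
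\begin{equation}\label{E:model}
\rho=\er w+P_{x_0}(y,u)+O\big(|x-x_0|\,s+(s+|w|)^{1+\kappa}+|x-x_0|^k\big)\quad\text{for every }k,
\end{equation}
where $P_{x_0}$ is a non-degenerate plurisubharmonic polynomial in $(z,u)$, independent of $x$.
\end{theorem}

\begin{proof}
{\em Step 1: the stratum.} Choose a smooth submanifold $\Sigma\subset M$ of least dimension $d$ such that $\nu(\Sigma)>0$. Then $d\ge1$, and $\nu$ vanishes on the hypersurfaces of $\Sigma$. The zeros of finite order of a smooth function $f$ on $\Sigma$ lie locally in the countably many hypersurfaces $\{\partial^\beta f=0,\ d\partial^\beta f\ne0\}$. Hence:
\begin{equation}\label{E:generic}
\text{a smooth function on $\Sigma$ vanishes to infinite order at $\nu$-almost all its zeros.}
\end{equation}

By Catlin's Main Theorem \cite{Ca}, the finite-type points of a given multitype lie locally in a submanifold $S\subset\bdy$ on whose complex tangent spaces the Levi form is positive definite. Countably many such $S$ cover $\Sigma$. Applying \eqref{E:generic} to their defining functions, we get $T_p\Sigma\subset T_pS$ for almost all $p\in\Sigma\cap S$. On the other hand, $d^c\rho$ pulls back to zero on $\Sigma$, and hence so does $dd^c\rho$. So the Levi form vanishes on every complex line in $T_p\Sigma$. Thus $\Sigma$ is totally real at almost every point.

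Shrinking $\Sigma$, we may assume that it is totally real, so that $d\le n-1$. By \cite{DA} we may also assume that the type is bounded on $\Sigma$ by an integer $\tau$.

\medskip
{\em Step 2: minimal weights.} In an adapted chart, expand $\rho|_{w=0}$ in a Taylor series in $(y,u,\overline u)$. Its coefficients are smooth functions of $x$. Call a triple (chart, weights, $E$), with $E\subset\Sigma$ Borel and $\nu(E)>0$, {\em admissible} if all coefficients of weight less than $1$ vanish on $E$. The weights $\alpha_j=\frac12$ are admissible in every adapted chart. By \eqref{E:generic}, we may always assume that these coefficients vanish to infinite order on $E$. Then \eqref{E:model} holds, with $P_x$ the sum of the terms of weight $1$.

The Taylor series of the chart at $x_0\in E$ is holomorphic. Truncate it at a high order, and give $x_j$ the weight of $y_j$ and $w$ the weight $1$. We obtain holomorphic coordinates in which $\rho$ is $\er w+P_{x_0}$ plus terms of weight greater than $1$. Two things follow. The $j$-th axis has order of contact at least $1/\alpha_j$, so $\alpha_j\ge1/\tau$. Also, the weighted dilates of $\rho$ converge in $\mathcal C^2$ to $\er w+P_{x_0}$, so $P_{x_0}$ is plurisubharmonic.

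For weights in $[1/\tau,1/2]^{n-1}$, admissibility depends only on which coefficients of degree at most $\tau$ vanish identically on $E$. The admissible weights therefore form a finite union of compact rational polytopes. Fix an admissible triple whose weights are rational and minimize $\sum\alpha_j$. Then:
\begin{enumerate}
\item[$(\dagger)$] in no admissible triple with these weights are all the $P_x$, $x\in E$, independent of one and the same variable.
\end{enumerate}
For otherwise we could slightly decrease the weight of that variable.

\medskip
{\em Step 3: non-degeneracy.} We show that a degenerate $P_x$ has one of finitely many forms. Each form defines a Borel subset of $E$, and we show from $(\dagger)$ that this subset is null. Discarding these null sets then finishes the proof.

\smallskip
{\em Case (i): $n=2$.} Here $P_x$ is zero or is $cy^k$ with $k\ge2$. It is degenerate only if it is zero, and $(\dagger)$ applies.

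\smallskip
{\em Case (ii): $n=3$, $d=2$.} The polynomial $P_x(y_1,y_2)$ is convex and vanishes with its gradient at $0$. So it is non-negative. If it is degenerate, it vanishes along the offending curve, hence at some $\eta\ne0$. Its zero set is convex and invariant under the weighted dilations. If $\eta_1\eta_2\ne0$ and $\alpha_1\ne\alpha_2$, this set has interior points, and $P_x=0$. Otherwise $P_x$ vanishes on $\R\eta$. By convexity it is then invariant under translation along $\eta$.

So either $P_x$ is independent of $y_1$ or of $y_2$, and $(\dagger)$ applies, or
\[
\alpha_1=\alpha_2=1/k,\qquad P_x=c(x)\big(y_1-b(x)y_2\big)^k,\qquad c(x)\ne0 .
\]
In the latter case, $b$ is a constant multiple of a quotient of two Taylor coefficients, so it extends smoothly to a neighbourhood. Straighten the vector field $b\,\partial/\partial x_1+\partial/\partial x_2$ by a local diffeomorphism $\varphi$, and extend $\varphi$ almost analytically. In the new adapted chart, $y'=d\varphi(x)y+O(|y|^3)$. The same weights are admissible, and $P_x$ is independent of $y_2'$. So $(\dagger)$ applies.

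\smallskip
{\em Case (iii): $n=3$, $d=1$.} By $(\dagger)$ we may suppose that $P_x(y,u)$ depends on $y$. Let $y^ka(u)$ be its term of highest degree in $y$. This term is the limit of $\lambda^{-k}P_x(\lambda y,u)$ as $\lambda\to\infty$, so it is plurisubharmonic. By Lemma \ref{L:rigid}, $a$ is a constant $c\ne0$. Thus $P_x(y,0)=cy^k$, with $k=1/\alpha_1\ge2$.

Suppose that $P_x$ is harmonic along $(At^{q_1},A't^{q_2})$. Then $A'\ne0$, and we may take $A'=1$. Apply Lemma \ref{L:rigid} to $P_x(y+\im At^{q_1},t^{q_2})$. It gives
\[
P_x(y,t^{q_2})=c\,(y-\im At^{q_1})^k+(\text{a harmonic function of }t).
\]
Comparing the coefficients of $y^{k-1}$, we see that $A=0$ or $q_2$ divides $q_1$. Therefore
\[
P_x=c\,(y-\im Au^j)^k+\er Bu^m,\qquad j=\alpha_1/\alpha_2,\quad m=1/\alpha_2,
\]
where $A$ or $B$ is zero if the corresponding exponent is not an integer.

The numbers $A$ and $B$ are polynomials in $1/c$ and the real coefficients of $P_x$. They thus extend locally to smooth functions of $x$, and then almost analytically to functions of $z$. The chart $(z-A(z)u^j,\ u,\ w+B(z)u^m)$ is adapted, and the same weights are admissible in it. In this chart $P_x=cy^k$, which is independent of $u$. Once more $(\dagger)$ applies.
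\end{proof}

\section{The proof of Theorem \ref{T:low}}

Complex tangency is necessary by \cite{NR}, and each point of a peak-interpolation manifold is a peak point by definition. In $\C^2$ all points of finite type are peak points \cite{BF,FS}. Annihilating measures have no atoms at peak points. By Theorem \ref{T:Bishop}, it therefore suffices to prove the following.

\begin{proposition}
If $M$ is complex-tangential and $\mu\perp A(\OM)$, then the restriction of $\mu$ to $M$ is purely atomic.
\end{proposition}

\begin{proof}
Suppose not, and apply Theorem \ref{T:strat} to the non-atomic part of $|\mu|$. Write $d\mu=k\,d|\mu|$ with $|k|=1$. By Besicovitch's differentiation theorem we can choose $p\in E$ with two properties. It is a Lebesgue point of $k\mathbf 1_\Sigma$ with respect to $|\mu|$, and the function $m(r)=|\mu|(B(p,r))$ satisfies
\begin{equation}\label{E:density}
\liminf_{r\to0}\,r^{-2n}m(r)>0 .
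\end{equation}
We may assume that $p$ has coordinate $x_0=0$. Write $P=P_0$.

\medskip
{\em Step 1: an entire function.} We use Noell's bumping theorem \cite{No1}. It states that a homogeneous plurisubharmonic polynomial of degree $q$, harmonic on no complex line through $0$, remains plurisubharmonic after subtraction of a suitable continuous function that is homogeneous of degree $q$ and positive off $0$. Apply it to $P((t_j^{q_j})_j)$, and average over the roots of unity in each $t_j$. We obtain a continuous plurisubharmonic minorant of $P-c\|(z,u)\|$; see also \cite{DH,Yu}. After decreasing $c$, Theorem \ref{T:Hor} gives an entire function $G$ with
\[
G(0)=1,\qquad|G(z,u)|\le Ce^{P(y,u)-c\|(z,u)\|}.
\]

Choose $\xi\in\R^d$ for which $g(u)=\int_{\R^d}G(x,u)e^{i\xi\cdot x}dx$ does not vanish at $u=0$, and normalize $g$ so that $g(0)=1$. Move the contour to $\R^d+iy$. As all weights are at most $\frac12$, the factor $e^{|\xi||y|}$ is absorbed, and
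\begin{equation}\label{E:g}
|g(u)|\le Ce^{P(y,u)-c\|(y,u)\|}\quad\text{for all }(y,u).
\end{equation}
If $u$ is absent, then $g=1$. By Cauchy's estimates, each derivative of $g$ satisfies a bound of the same form.

\medskip
{\em Step 2: almost holomorphic bump functions.} Fix an integer $\tau$ such that all $\alpha_j\ge1/\tau$. For small $r>0$ put $\lambda=r^{-4\tau}$. Let $D_\lambda$ multiply each of the variables $(y,u,w)$ by $\lambda$ raised to its weight. Write
\[
(Y,U,W)=D_\lambda(y,u,w),\qquad S=\|(Y,U)\|=\lambda s .
\]
Let $\varphi$ be a compactly supported almost analytic extension of a non-negative test function on $\R^d$ that equals $1$ near $0$. Let $\vartheta(y,u,w)$ be a test function that equals $1$ near $0$ and is supported in $\{s+|w|<1\}$. For a small $\eta\in(0,\frac12)$ define, in the adapted chart,
\[
F_r=(\vartheta\circ D_{\lambda^{1-\eta}})\,\varphi(z/r)\,\exp\big(W+\lambda^{-3\eta/2}W^2\big)\,g(U).
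\]
On the support of $F_r$ we have $|x|\le Cr$ and $S+|W|\le\lambda^\eta$. In particular $|y|+|u|+|w|\le Cr^2$ there.

Choose $\eta$ so small that $r\lambda^\eta$ and $\lambda^{1+(\eta-1)(1+\kappa)}$ tend to $0$. By \eqref{E:model}, for small $r$,
\[
Z:=-\er W-P(Y,U)\ge-1\quad\text{on }\clo\cap\operatorname{supp}F_r .
\]
Moreover $\lambda^{-3\eta/2}(\er W)^2\le\lambda^{-\eta/2}(|Z|+CS)$ on this set. Together with \eqref{E:g}, this yields
\begin{equation}\label{E:decay}
\big|\exp(W+\lambda^{-3\eta/2}W^2)\,g(U)\big|\le C\exp\big(-\tfrac12|Z|-cS-\lambda^{-3\eta/2}(\im W)^2\big).
\end{equation}
The same bound holds for each derivative, up to a power of $\lambda$. In particular the $F_r$ are uniformly bounded on $\clo$.

There are three contributions to $\dbar F_r$.
\begin{itemize}
\item Where $\vartheta\circ D_{\lambda^{1-\eta}}$ is not locally constant, $|Z|+S+|\im W|\ge c\lambda^\eta$. So \eqref{E:decay} is at most $C\exp(-c\lambda^{\eta/2})$ there.
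\item The form $\dbar\varphi$ vanishes to infinite order on $\R^d$, and $|y|/r\le Cr$.
\item The $\dbar$ of the chart vanishes to infinite order on $\Sigma$, and the support of $F_r$ lies within distance $Cr^2$ of $\Sigma$.
\end{itemize}
Hence every $\mathcal C^j(\clo)$-norm of $\dbar F_r$ is $O(r^l)$ for every $l$. By Theorem \ref{T:Kohn}, $F_r$ differs from an element of $A(\OM)$ by $O(r^{2n+1})$, uniformly on $\clo$. Consequently
\[
\int F_r\,d\mu=O(r^{2n+1}).
\]

\medskip
{\em Step 3: conclusion.} For a fixed $C_0>1$, the function $F_r$ is supported in $B(p,C_0r)$. On $\Sigma$ it equals $\varphi(x/r)\ge0$, and it equals $1$ on $\Sigma\cap B(p,r/C_0)$. Since $p$ is a Lebesgue point of $k\mathbf 1_\Sigma$,
\[
\Big|\int F_r\,d\mu\Big|\ge m(r/C_0)-o\big(m(C_0r)\big).
\]
By \eqref{E:density}, $r^{2n+1}=o(m(C_0r))$. It follows that $m(r/C_0)=o(m(C_0r))$ as $r\to0$. Iterating, we find that $m(r)=O(r^l)$ for every $l$. This contradicts \eqref{E:density}.
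\end{proof}

\end{document}
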